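\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\bbC{\mathbb C}
\def\bbZ{\mathbb Z}
\def\sS{\mathcal S}
\def\sK{\mathcal K}
\def\eps{\epsilon}
\def\Aut{\mathrm{Aut}}
\def\dist{\mathrm{dist}}

\begin{document}

\title[The Classification of One-Sided Ideals]
{The Classification of One-Sided Ideals in AF and Simple C*-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a closed left ideal in a separable unital C*-algebra $B$ and let $X(L)$ be the operator system $B/\overline{L+L^*}$. The left ideals of AF C*-algebras are the direct limits of column algebras with respect to arbitrary star-extendible embeddings. All of these operator algebras are classified in terms of $K_0(B)$ and a family of cones over $X(L)$. For an arbitrary simple $B$ we consider the thin ideals, which in the AF case are those whose complementary projection is null for every trace. It is shown that any isomorphism between nuclear operator systems of thin ideals lifts to an asymptotically inner automorphism of $B$, and that every separable nuclear operator system occurs. This extends the homogeneity theorem of Powers and of Kishimoto, Ozawa and Sakai from pure states to closed faces of the state space. It also classifies thin ideals up to isometric and up to algebraic isomorphism. As a consequence, isomorphism of approximately finitely acting subalgebras of the CAR algebra is as complicated as isomorphism of all separable C*-algebras.
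\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Elliott's theorem \cite{ell} attaches to an approximately finite (AF) C*-algebra a complete invariant which is much simpler than the algebra, and the range of this invariant is known exactly (Effros, Handelman and Shen \cite{ehs}). Comparable results for nonselfadjoint limit algebras have mostly depended on a preferred system of coordinates. Thus triangular regular limit algebras are classified, even up to algebraic isomorphism, by their spectra (Donsig, Pitts and Power \cite{dpp}).

To get beyond coordinates Power \cite{pow} studied limits of finitely acting algebras, that is, of subalgebras of finite-dimensional C*-algebras, under arbitrary star-extendible embeddings. He classified the limits of matrix algebras over a perturbationally stable template by a metrized dimension module. (The upper triangular matrix algebras are stable, by Haworth \cite{haw}.) He noted that for unrestricted embeddings this invariant can be as hard to understand as the algebra itself, and he proposed that nonselfadjoint algebras be used to classify positions of C*-subalgebras. One would like, therefore, to have a class with unrestricted embeddings for which the invariant is a familiar object with known range. One would also like to know how complicated the isomorphism problem really is.

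On the C*-algebra side one kind of position is completely understood. Powers \cite{powers} showed that the automorphisms of a UHF algebra act transitively on its pure states. After extensions by Bratteli \cite{bra} and by Futamura, Kataoka and Kishimoto \cite{fkk}, this was proved for all separable simple C*-algebras by Kishimoto, Ozawa and Sakai \cite{kos}. Equivalently, all maximal left ideals of such a unital algebra $B$ are conjugate. A general closed left ideal $L$ corresponds to a closed face of the state space, and to a hereditary C*-subalgebra $L\cap L^*$, and it has a natural invariant, the operator system
\[
X(L)=B/\overline{L+L^*}.
\]
Kirchberg \cite{kir} showed that for the CAR algebra these quotients run through all separable nuclear operator systems. We know of no earlier result saying to what extent an infinite-dimensional $X(L)$ determines $L$.

In the present paper we treat these matters together. The closed left ideals of AF C*-algebras are exactly the star-extendible limits of \emph{column algebras} $Dp$, where $D$ is a finite-dimensional C*-algebra and $p$ is a projection in $D$. The template here is the two-dimensional algebra
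\[
E=\begin{bmatrix}\bbC&0\\ \bbC&0\end{bmatrix},
\]
with blocks of arbitrary sizes. Our first result, Theorem 4.3, classifies all these limit algebras. The invariant consists of $K_0(B)$, the operator system $X(L)$, and cones $C_n(g)\subseteq M_n(X(L))$, indexed by $g\in K_0(B)^+$, which record the ranks of positive liftings. Elliott's theorem is the case $L=B$.

The main result concerns an arbitrary separable, simple, unital, infinite-dimensional C*-algebra $B$, not necessarily nuclear. We single out the \emph{thin} left ideals. If $B$ is AF, or more generally has strict comparison, these are the proper ideals $L$ for which every tracial state has norm one on $L\cap L^*$. Theorem 6.3 states that if $L$ and $L'$ are thin, with nuclear operator systems, then
\begin{quote}
\emph{every isomorphism $X(L)\to X(L')$ is induced by an asymptotically inner automorphism of $B$ which carries $L$ onto $L'$.}
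\end{quote}
Theorem 7.1 states that every separable nuclear operator system is $X(L)$ for some thin $L$ in $B$. The case $X(L)=\bbC$ of Theorem 6.3 is the theorem of \cite{kos} for simple unital algebras. Another case is the following, which needs no thinness hypothesis. If $B$ has strict comparison or is purely infinite, then any affine homeomorphism between two closed faces of the state space which are Choquet simplices is induced by an automorphism of $B$. This is an analogue of the homogeneity of the Poulsen simplex (Lindenstrauss, Olsen and Sternfeld \cite{los}).

There are several consequences for nonselfadjoint algebras. The isometric isomorphism classes of thin ideals in simple AF algebras correspond bijectively to the pairs
\[
(\text{noncyclic simple dimension group with order unit},\ \text{nuclear operator system}),
\]
both taken up to isomorphism and assumed countable or separable as appropriate. For algebraic isomorphism one simply forgets the unit of the operator system. In particular each separable unital nuclear C*-algebra is a complete invariant of an approximately finitely acting subalgebra of the CAR algebra. We deduce that isomorphism of these subalgebras is a complete orbit equivalence relation, whereas AF C*-algebras are classified by countable structures.

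The methods have the following sources. The intertwining argument, and the use of Haagerup's virtual diagonals \cite{haa1} to produce almost central unitaries, are adapted from \cite{fkk} and \cite{kos}. The existence step uses the excision of pure states \cite{aap}, in the manner of Kirchberg and R\o rdam \cite{kr} and of Matui and Sato \cite{ms}. Theorem 7.1 refines constructions of Glimm \cite{gli} and Kirchberg \cite{kir}. The new difficulty is that a face of infinite dimension has no Kadison transitivity theorem and need not have room to move. Thinness supplies the room, and transitivity is replaced by explicit formulae in $B$.

The paper is organised as follows. Sections 2 and 3 contain preliminaries and an intertwining lemma, and in Section 4 we classify the limits of column algebras. Thin ideals are introduced in Section 5, the homogeneity theorem is proved in Section 6, and the range of the invariant is found in Section 7. Sections 8 and 9 give the applications to isomorphism, complexity and perturbation.

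\section{Left Ideals and Operator Systems}

Throughout, $B$ is a separable unital C*-algebra. Operator systems are norm complete, an isomorphism of operator systems is a unital complete order isomorphism, and ucp means unital completely positive. A linear map and its matrix amplifications are denoted by the same symbol, and elements of $B^{**}$ multiply matrices entrywise. For positive matrices $x,y$ over $B$ we write $x\precsim y$ if $x$ is a limit of elements $v^*yv$, with $v$ a rectangular matrix over $B$.

We recall some standard facts (see \cite{ped}). If $L$ is a closed left ideal of $B$ then its weak* closure is $B^{**}(1-q)$ for a unique projection $q$, the \emph{closed projection} of $L$, and
\[
L=\{x\in B: xq=0\},\qquad \dist(x,L)=\|xq\|.
\]
The states $\omega$ with $\omega(q)=1$ form a weak* closed face of the state space, and every such face arises from a unique $L$.

\begin{defn}
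The operator system of $L$ is $X(L)=qBq\subseteq qB^{**}q$, with unit $q$, and $\psi_L:B\to X(L)$ is the map $x\mapsto qxq$. A map $\psi:B\to X$ is \emph{facial} if $\psi=\theta\circ\psi_L$ for some $L$ and some isomorphism $\theta:X(L)\to X$.
\end{defn}

A facial map determines its ideal, since $L=\{x:\psi(x^*x)=0\}$. If $\psi$ is facial then so is $\psi\circ\alpha$ for each automorphism $\alpha$.

A \emph{cutting sequence} for $L$ is a sequence of positive contractions $a_N$ in $B$ such that $a_Na_{N+1}=a_{N+1}$ and $(1-a_N)$ is an approximate unit for $L\cap L^*$. Then $a_Nq=q$, $a_N\to q$ strongly, and $xa_N\to0$ for $x\in L$. To obtain one, take a positive contraction $h\in B$ with kernel projection $q$ and put $a_N=f_N(h)$, where $f_N$ is $1$ on $[0,2^{-N-1}]$, is $0$ on $[2^{-N},1]$, and is linear in between. If $f\in B$ is a positive contraction with $fq=q$ then we may replace $h$ by $1-f(1-h)f$, and so arrange that each $a_N$ lies in $\overline{fBf}$. If $B$ is AF then $L\cap L^*$ has an increasing approximate unit of projections, and the $a_N$ may instead be taken to be projections.

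\begin{lma}
Let $(a_N)$ be a cutting sequence for $L$ and let $\psi=\psi_L$.

(i) For $x\in M_n(B)$ we have $\|xq\|=\lim\|xa_N\|$ and
\[
\|\psi(x)\|=\dist(x,M_n(L+L^*))=\lim\|a_Nxa_N\|.
\]

(ii) If $P\in M_n(X(L))$ is positive and $\eta>0$ then $P+\eta q=\psi(t)$ for some positive invertible $t\in M_n(B)$.

(iii) If $y\in B$ is positive and $\psi(y)\ge q$ then $a_N\precsim y$ for all large $N$.

(iv) If $s\in B$ is invertible then $x\mapsto (s^{-1})^*xs^{-1}$ induces a complete order isomorphism, not necessarily unital, from $X(L)$ onto $X(Ls^{-1})$.
\end{lma}

\begin{proof}
(i) The weak* closure of $M_n(L+L^*)$ is $\{z:qzq=0\}$, so the first equality follows from the Hahn--Banach theorem. Also $\|a_Nxa_N\|\ge\|qxq\|$, while $a_Nza_N\to0$ for $z\in M_n(L+L^*)$. This gives the second equality, and we may apply it to $x^*x$.

(ii) Write $P=\psi(y)$ with $y$ selfadjoint and let $\lambda=\|P\|$. For large $N$ we have $\|a_N(\lambda-y)a_N\|<\lambda+\eta$. Take $t=\lambda+\eta-a_N(\lambda-y)a_N$.

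(iii) Let $\lambda=\max(\|y\|,1)$. For large $N$ we have $a_N(\lambda-y)a_N\le\lambda-\frac12$. Multiplying on both sides by $a_{N+1}^{1/2}$ gives $a_{N+1}\le 2a_{N+1}^{1/2}ya_{N+1}^{1/2}$.

(iv) The map carries $L+L^*$ onto $Ls^{-1}+(Ls^{-1})^*$. By (ii) the positive cones of the quotients are the closures of the images of the positive cones over $B$.
\end{proof}

Thus $X(L)$ is the quotient of the introduction, and $X(L)^{**}=qB^{**}q$. An operator system is \emph{nuclear} if its identity map is a point-norm limit of composites of ucp maps through matrix algebras. This holds if and only if its bidual is an injective von Neumann algebra (\cite{kir}, \cite{hp}). In particular $X(L)$ is nuclear whenever $B$ is nuclear.

\begin{prop}
An operator algebra is a direct limit of a sequence of column algebras, with star-extendible embeddings, if and only if it is a closed left ideal in a separable AF C*-algebra.
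\end{prop}

\begin{proof}
Suppose that $L$ is the closed union of a chain $L_k=D_kp_k$, where we may take $D_k=C^*(L_k)$. Then $D_kL_l\subseteq L_l$ for $l\ge k$, and so $L$ is a left ideal in the closed union of the $D_k$.

Conversely let $L$ be a left ideal in an AF algebra $B$, which we may take to be unital. Let $(p_k)$ be an increasing approximate unit of projections for $L\cap L^*$ and let $(x_k)$ be dense in $B$. Suppose that $D_k$ is a finite-dimensional unital C*-subalgebra containing $p_k$. By \cite{bra} there is a finite-dimensional $D'\supseteq D_k$ which contains $x_1,\dots,x_k$ to within $2^{-k}$, and contains $p_{k+1}-p_k$ to within any prescribed error. Hence there is a unitary $v_k$ with $v_kp_k=p_k$ and $\|v_k-1\|<2^{-k}$ such that $D_{k+1}=v_kD'v_k^*$ contains $p_{k+1}$. Let $w_k=\lim_l v_l\cdots v_{k+1}v_k$. The algebras $w_kD_kw_k^*$ increase, have dense union and contain $p_k$. So $L$ is the closed union of the column algebras $(w_kD_kw_k^*)p_k$.
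\end{proof}

Suppose that $L$ is presented as the closed union of algebras $D_kp_k$, with $D_k$ unital in $B$ and of dense union, and let $q_k=1-p_k$. By Lemma 2.2(i), $X(L)$ is the direct limit of the algebras $q_kD_kq_k$ under the ucp maps $x\mapsto q_{k+1}xq_{k+1}$. So the invariant can be read from the direct system.

\section{Approximate Intertwining}

Both classification theorems use the following form of the argument in \cite{fkk} and \cite{kos}. An automorphism is \emph{asymptotically inner} if it is the point-norm limit, as $t\to\infty$, of the inner automorphisms given by a continuous path of unitaries starting at $1$.

\begin{defn}
Let $\sS$ be a set of ucp maps $B\to X$ which is closed under composition with inner automorphisms. We call $\sS$ \emph{steerable} if for each $\psi\in\sS$, finite set $F\subseteq B$ and $\eps>0$ there are a finite set $G\subseteq B$ and $\delta>0$, with $G\subseteq\bbC1$ when $F$ is empty, having the following property.

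Suppose that $\phi\in\sS$ and $\|\phi(x)-\psi(x)\|<\delta$ for $x\in G$. Then for every finite set $F'\subseteq B$ and $\eps'>0$ there is a continuous path of unitaries $(u_t)_{0\le t\le1}$ in $B$, with $u_0=1$, such that
\[
\|[u_t,x]\|<\eps\quad(x\in F),\qquad
\|\psi(u_1^*xu_1)-\phi(x)\|<\eps'\quad(x\in F').
\]
\end{defn}

\begin{lma}
If $\sS$ is steerable and $\psi,\psi'\in\sS$ then $\psi'=\psi\circ\alpha$ for some asymptotically inner automorphism $\alpha$.
\end{lma}

\begin{proof}
Let $(x_j)$ be dense in $B$. We construct unitaries $w_n$, with $w_0=w_1=1$, and put $\psi_n(x)=\psi(w_n^*xw_n)$ for even $n$ and $\psi_n(x)=\psi'(w_n^*xw_n)$ for odd $n$. Once $w_n$ is known let
\[
F_n=\{x_j,\ w_nx_jw_n^*:1\le j\le n\},
\]
and let $G_n,\delta_n$ be given by Definition 3.1 for $\psi_n,F_n,2^{-n}$. The inductive hypothesis is that $\psi_{n+1}$ is within $\delta_n$ of $\psi_n$ on $G_n$. This holds for $n=0$ since $F_0$ is empty.

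Given the hypothesis for $n$, there is a path $u^{(n)}_t$ which commutes with $F_n$ to within $2^{-n}$ and has the following property. With $w_{n+2}=u_1^{(n)}w_n$, the map $\psi_{n+2}$ is within $\min(\delta_{n+1},2^{-n})$ of $\psi_{n+1}$ on $G_{n+1}\cup\{x_1,\dots,x_n\}$. This continues the induction.

Concatenate the paths $u^{(n)}_tw_n$ for even $n$ to obtain a path $w(t)$. By the choice of $F_n$ both $w(t)^*xw(t)$ and $w(t)xw(t)^*$ converge for every $x$. Hence $\beta(x)=\lim w(t)^*xw(t)$ defines an automorphism. The odd indices similarly give a path $w'(t)$ and an automorphism $\beta'$, and $\psi\circ\beta=\psi'\circ\beta'$. Take $\alpha=\beta\circ\beta'^{-1}$, which is implemented asymptotically by $w(t)^*w'(t)$.
\end{proof}

\section{Complete Invariants for Limits of Column Algebras}

In this section $B$ is a unital AF algebra and $L$ is any closed left ideal. Neither simplicity nor thinness is assumed.

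\begin{defn}
Let $\psi:B\to X$ be facial, let $g\in K_0(B)^+$, and let $f\in M_m(B)$ be a projection with $[f]=g$. The \emph{rank cone} $C_n^\psi(g)$ is the closure in $M_n(X)$ of
\[
\{\psi(w^*fw):w\in M_{m,n}(B)\}.
\]
We write $C_n^L(g)$ when $\psi=\psi_L$.
\end{defn}

Projections with the same class are equivalent, so the choice of $f$ is immaterial. The rank cones are closed under positive scalar multiples but need not be convex. They are unchanged if $\psi$ is composed with an inner automorphism.

\begin{lma}
(i) Let $e\in B$ be a projection and let $R,S$ be rows of the same length with entries in $eB$. If $\|R^*R-S^*S\|<\mu$ then $\|zR-S\|<2\sqrt\mu$ for some unitary $z$ of $eBe$.

(ii) Let $v,v'\in B$ be partial isometries with the same initial projection and with $\|v-v'\|=\eta<\frac12$. Then $yv'=v$ for some unitary $y\in B$ with $\|y-1\|\le4\eta$.
\end{lma}

\begin{proof}
(i) By approximation we may suppose that $B$ is finite-dimensional, and then that $R,S$ are linear maps from a finite-dimensional Hilbert space into the range of $e$. Let $p$ be the support projection of $R$. Then $\|S(1-p)\|<\sqrt\mu$ and $\|\,|Rp|-|Sp|\,\|<\sqrt\mu$. The rank of $p$ is at most that of $e$, so $Rp=V|Rp|$ and $Sp=W|Sp|$ with $V,W$ isometric on the range of $p$. Choose $z$ with $zV=W$.

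(ii) Let $y_0=vv'^*+(1-vv^*)(1-v'v'^*)$. Then $\|y_0-1\|\le2\eta$, $y_0v'=v$ and $y_0^*y_0v'=v'$. Take $y=y_0|y_0|^{-1}$.
\end{proof}

\begin{thm}
Let $L\subseteq B$ and $L'\subseteq B'$ be closed left ideals in unital AF algebras. Let $\Gamma:K_0(B)\to K_0(B')$ be an isomorphism of ordered groups with $\Gamma[1]=[1]$, and let $\theta:X(L)\to X(L')$ be an isomorphism of operator systems. There is a $*$-isomorphism $\alpha:B\to B'$ with $\alpha(L)=L'$ which induces $\Gamma$ and $\theta$ if and only if
\[
\theta(C^L_n(g))=C^{L'}_n(\Gamma g)\qquad\text{for all } n\ge1,\ g\in K_0(B)^+.
\]
\end{thm}

\begin{proof}
The condition is clearly necessary. For sufficiency we may assume, by Elliott's theorem, that $B'=B$ and that $\Gamma$ is the identity. Let $\sS$ be the set of facial maps $B\to X(L)$ with the same rank cones as $\psi_L$. It contains $\psi_L$ and $\theta^{-1}\circ\psi_{L'}$. Asymptotically inner automorphisms act trivially on $K_0$, so by Lemma 3.2 it is enough to show that $\sS$ is steerable.

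Fix $\psi\in\sS$, with closed projection $q$, and identify its range with $qBq$. Fix a chain of finite-dimensional unital subalgebras with dense union, beginning with $\bbC1$. By approximation we may suppose that $F$ lies in the unit ball of a member $D$ of the chain, and that $F'$ lies in the unit ball of a later member $D_1$. Take $D=\bbC1$ if $F$ is empty. Let $G=\{e^j_{st}\}$ be a system of matrix units for $D$, let $d=\dim D$, and choose $\delta>0$ such that
\[
\eta:=2d\sqrt{2d\delta}+2\delta<\min(\eps/8,\,1/2).
\]
Let $\phi\in\sS$ be within $\delta$ of $\psi$ on $G$, and let $0<\kappa<\delta$.

\emph{Existence.} Let $\{f^j_{st}\}$ be matrix units for $D_1$. For each $j$ the matrix $[\phi(f^j_{st})]_{s,t}$ is $\phi(w^*f^j_{11}w)$, where $w$ is the row $(f^j_{1t})_t$. It therefore lies in the rank cone of $[f^j_{11}]$, which is the same for $\phi$ and for $\psi$. So there are elements $w^j_t\in f^j_{11}B$ for which $\psi((w^j_s)^*w^j_t)$ is as close as we wish to $\phi(f^j_{st})$. Put $c=\sum_{j,t}f^j_{t1}w^j_t$. Then $c^*f^j_{st}c=(w^j_s)^*w^j_t$, and so we can arrange that
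\begin{equation}
\|\psi(c^*xc)-\phi(x)\|\le\kappa\|x\|\qquad(x\in D_1).
\end{equation}

\emph{Uniqueness.} By (4.1) and Lemma 2.2(i) there is a projection $p\in B$ with $p\ge q$ such that
\[
\|p(c^*xc-x)p\|<2\delta\quad(x\in G),\qquad \|pc^*cp-p\|\le2\kappa .
\]
The rows $R_j=(e^j_{1t}p)_t$ and $S_j=(e^j_{1t}cp)_t$ then satisfy $\|R_j^*R_j-S_j^*S_j\|<2d\delta$. Let $z_j$ be the unitary of $e^j_{11}Be^j_{11}$ given by Lemma 4.2(i), and put $z=\sum_{j,t}e^j_{t1}z_je^j_{1t}$. This is a unitary which commutes with $D$, and
\[
\|zp-cp\|\le2d\sqrt{2d\delta}.
\]
The partial isometry $v=cp(pc^*cp)^{-1/2}$ has initial projection $p$, and $\|v-cp\|\le2\kappa$. So $\|v-zp\|\le\eta$, and Lemma 4.2(ii) gives a unitary $y$ with $yzp=v$ and $\|y-1\|\le4\eta$.

The commutant of $D$ in $B$ is AF, so its unitary group is connected. Join $1$ to $z$ in this group and then follow $t\mapsto\exp(t\log y)z$ to $u_1=yz$. Along this path commutators with $F$ have norm at most $8\eta<\eps$. Finally $\|u_1q-cq\|\le2\kappa$. If $\kappa$ is small enough then (4.1) shows that $\|\psi(u_1^*xu_1)-\phi(x)\|<\eps'$ for $x\in F'$.
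\end{proof}

For a limit $L$ of column algebras let $B$ be $C^*(L)$ with a new unit adjoined. A star-extendible isomorphism $L\to L'$ is the same thing as an isomorphism of pairs $(B,L)\to(B',L')$, and so we obtain the following.

\begin{cor}
The data $(K_0(B),K_0(B)^+,[1],X(L),\{C^L_n(g)\})$ form a complete invariant for star-extendible isomorphism of limits of column algebras, and every isomorphism of invariants lifts.
\end{cor}

\section{Thin Ideals}

From now on $B$ is separable, unital, \emph{simple and infinite-dimensional}. Representations are unital and are extended normally to $B^{**}$. Every representation $\pi$ is then faithful and its range contains no nonzero compact operator. So by the lemma of Glimm and Voiculescu (see \cite[Section II.5]{dav}), every ucp map $B\to M_n$ is a point-norm limit of maps $V^*\pi(\cdot)V$, with $V$ an isometry. By Glimm's theorem \cite{gli}, $B$ has inequivalent irreducible representations and has factor representations which are not of type I.

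\begin{defn}
A proper closed left ideal $L$, with closed projection $q$, is \emph{thin} if

(T1) for each nonzero positive $b\in B$ there is $c\in B$ with $qc^*bcq\ge q$, and

(T2) $\pi(q)=0$ for some representation $\pi$ of $B$.
\end{defn}

Condition (T2) says that no nonzero vector is annihilated by $\pi(L)$. In particular thin ideals are nonzero.

A nonzero hereditary subalgebra $\overline{bBb}$ is infinite-dimensional, so for each $n$ it contains $n$ mutually orthogonal nonzero positive elements. Applying (T1) and Lemma 2.2(iii) to each of them we see that if $L$ is thin, with cutting sequence $(a_N)$, then
\begin{equation}
a_N\otimes1_n\precsim b\qquad\text{for all large }N.
\end{equation}

We say that $B$ has \emph{strict comparison} if it has a tracial state and if $a\precsim b$ whenever $a,b\in B$ are positive and $d_\tau(a)<d_\tau(b)$ for all tracial states $\tau$. Here $d_\tau(a)=\lim\tau(a^{1/n})$. Simple AF algebras have this property, and so do simple, exact, stably finite algebras which absorb the Jiang--Su algebra \cite{ror}.

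\begin{prop}
(i) If $L$ is thin then so is every larger proper closed left ideal, and so is $Ls^{-1}$ for invertible $s\in B$.

(ii) If $B$ has strict comparison then a proper closed left ideal $L$ is thin if and only if $\tau(q)=0$ for every tracial state $\tau$.

(iii) If $B$ has strict comparison or is purely infinite, and $qB^{**}q$ is nonzero and abelian, then $L$ is thin.
\end{prop}

\begin{proof}
(i) The first assertion is clear. For the second, (T1) follows from Lemma 2.2(iv), since an order isomorphism preserves order units. Condition (T2) follows from its description in terms of vectors.

(ii) If $L$ is thin then (5.1), with $b=1$, gives $\tau(q)\le1/n$ for all $n$. Conversely suppose that $\tau(q)=0$ for all $\tau$. By Dini's theorem $d_\tau(a_{N+1})\le\tau(a_N)\to0$ uniformly in $\tau$, whereas $\inf_\tau d_\tau(b)>0$ by simplicity. So $a_N\precsim b$ for large $N$, which gives (T1). Any tracial GNS representation gives (T2).

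(iii) An abelian projection vanishes in every representation whose weak closure has no type I part. This gives (T2), and shows that $\tau(q)=0$ for all tracial states. If $B$ is purely infinite then (T1) holds with $c^*bc=1$.
\end{proof}

\begin{exa}
Let $\pi$ be irreducible on $H$, let $V:\bbC^r\to H$ be an isometry and let $L_V=\{x:\pi(x)V=0\}$. The closed projection is $VV^*$, in the summand $B(H)$ of $B^{**}$. By Kadison's transitivity theorem $V^*\pi(\cdot)V$ is a facial map onto $M_r$. If $b\ge0$ is nonzero then $\pi(b)$ has infinite rank, and transitivity gives $c$ with $V^*\pi(c^*bc)V=1$. Irreducible representations inequivalent to $\pi$ annihilate the closed projection. So $L_V$ is thin, and in particular maximal left ideals are thin.
\end{exa}

\begin{exa}
Let $B=\bigotimes_{\bbZ^d}M_n$, and let $L$ be generated by the translates of a nonzero projection $h$ supported on finitely many sites. The corresponding face consists of the frustration-free ground states of the interaction $h$. Using $j$ disjointly supported translates we get $\tau(q)\le(1-\tau(h))^j$ for every $j$. So $L$ is thin whenever it is proper.
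\end{exa}

The next proposition shows that a thin face can be moved so as to imitate any ucp map, and can at the same time be moved far from itself.

\begin{prop}
{\bf (Existence.)} Let $L$ be thin with $X=X(L)$ nuclear, let $\psi=\psi_L$, and let $\phi:B\to X$ be ucp. For each finite set $F\subseteq B$ and $\kappa>0$ there is $c\in B$ such that
\[
\|\psi(c^*xc)-\phi(x)\|<\kappa,\qquad\|\psi(xc)\|<\kappa\qquad(x\in F).
\]
\end{prop}

\begin{proof}
We first obtain the first inequality alone. Since $X$ is nuclear we may assume that $\phi=\beta\circ\gamma$, where $\beta:M_n\to X$ is ucp and $\gamma=V^*\pi(\cdot)V$ with $\pi$ irreducible. Let $\omega$ be a vector state of $\pi$. By Kadison transitivity there are $d_1,\dots,d_n\in B$ with $\gamma(x)_{ij}=\omega(d_i^*xd_j)$ for all $x$.

Let $\eta>0$. Apply Lemma 2.2(i) to the maximal left ideal of $\omega$. Two consecutive terms of a cutting sequence give nonzero positive contractions $b_1,b$ with $b_1b=b$ and
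\begin{equation}
\|b_1(d_i^*xd_j-\gamma(x)_{ij})b_1\|<\eta\qquad(x\in F,\ 1\le i,j\le n).
\end{equation}

The matrix $[\beta(e_{ij})]$ is positive, so by Lemma 2.2(ii) it is within $\eta/2$ of $\psi(t)$ for some positive $t\in M_n(B)$. Let $(a_N)$ be a cutting sequence for $L$. By (5.1), for large $N$,
\[
a_Nta_N\precsim a_N\otimes1_n\precsim b .
\]
Thus there is a row $v$ with $\|v^*bv-a_Nta_N\|<\eta/2$. The entries $w_i$ of the row $b^{1/2}v$ satisfy
\[
b_1w_i=w_i,\qquad\|\psi(w_i^*w_j)-\beta(e_{ij})\|<\eta,\qquad\|w_iq\|^2\le1+\eta .
\]
Put $c=\sum_id_iw_i$. By (5.2), for $x\in F$ the element $\psi(c^*xc)$ is within $n^2\eta(1+\eta)$ of $\sum_{i,j}\gamma(x)_{ij}\psi(w_i^*w_j)$. This sum is within $n^2\eta\|x\|$ of $\beta(\gamma(x))$. As $\eta$ is arbitrary, the first inequality follows.

Now let $\pi_0$ be a representation with $\pi_0(q)=0$. By nuclearity again we may assume that $\phi=\beta(V^*\pi_0(\cdot)V)$, with $V$ of finite rank. Since $\pi_0(a_N)\to0$ strongly there is $N$ with $\|\phi(x^*a_N^2x)\|<\kappa^2/2$ for $x\in F$. Apply the first part to $F\cup\{x^*a_N^2x:x\in F\}$, with tolerance $\min(\kappa,\kappa^2/2)$. Then for $x\in F$,
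\[
\|qxcq\|^2\le\|a_Nxcq\|^2=\|\psi(c^*x^*a_N^2xc)\|<\kappa^2 .\qedhere
\]
\end{proof}

\section{Homogeneity of the State Space}

It remains to replace the element $c$ of Proposition 5.5 by an almost central unitary. We use two theorems of Haagerup.

First, by the noncommutative Grothendieck inequality \cite{haa2}, a bounded bilinear form on $B$ extends to a separately normal form on $B^{**}$ which is jointly continuous on bounded sets for the $\sigma$-strong* topology. Secondly \cite[Theorem 2.1]{haa1}, if $M$ is an injective von Neumann algebra then there is a mean $\mathfrak m$ on the isometries of $M$ such that
\[
\int W(xv^*,v)\,d\mathfrak m(v)=\int W(v^*,vx)\,d\mathfrak m(v)
\]
for all $x\in M$ and all bounded separately normal bilinear forms $W$. The following lemma is a version for closed projections of the main technical step in \cite{kos}.

\begin{lma}
Suppose that $X(L)$ is nuclear. For each finite set $F\subseteq B$ and $\eta>0$ there are $y_1,\dots,y_m\in B$ such that $e=\sum y_i^*y_i\le1$, $\|\psi_L(1-e)\|\le\eta$, and
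\[
\Big\|\Big[x,\sum_iy_i^*Ty_i\Big]\Big\|\le\eta\|T\|\qquad(x\in F,\ T\in B).
\]
\end{lma}

\begin{proof}
Let $z$ be the central support of $q$ in $B^{**}$. Since $qB^{**}q$ is injective, so is $M=B^{**}z$. For a contraction $y\in B$ let
\[
\Theta(y)=\big((xy^*\otimes y-y^*\otimes yx)_{x\in F},\ \psi_L(1-y^*y)\big)\in(B\hat\otimes B)^F\oplus X(L),
\]
where $\hat\otimes$ is the projective tensor product. We claim that $0$ is in the closed convex hull of the range of $\Theta$. If not, there are bounded bilinear forms $W_x$ and a functional $f\in B^*$, with $f=f(q\cdot q)$, such that
\[
\mathrm{Re}\Big(\sum_{x\in F}\big(W_x(xy^*,y)-W_x(y^*,yx)\big)+f(1-y^*y)\Big)\ge1
\]
for all contractions $y\in B$. By Kaplansky's density theorem this persists for all contractions in $B^{**}$. If $y$ is an isometry of $M$ then $y^*y=z\ge q$, so the last term vanishes. Integrating against $\mathfrak m$ gives $0\ge1$, which proves the claim.

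Choose a convex combination $\sum\lambda_i\Theta(y_i)$ all of whose components have norm at most $\eta$, and replace $y_i$ by $\sqrt{\lambda_i}\,y_i$. The commutator estimate follows because $a\otimes b\mapsto aTb$ has norm at most $\|T\|$.
\end{proof}

\begin{prop}
{\bf (Uniqueness.)} Let $X$ be a nuclear operator system. The set of facial maps $B\to X$ with thin ideals is steerable.
\end{prop}

\begin{proof}
We may suppose that $\psi=\psi_L$, and that $F$ and $F'$ lie in the unit ball. Let $(a_N)$ be a cutting sequence for $L$ and let $\eta=\min(\eps/100,1/2)$. Take $y_1,\dots,y_m$ and $e$ from Lemma 6.1 with tolerance $\eta^2$. If $F$ is empty take $m=1$ and $y_1=1$. Put
\[
G=\{1,\,1-e\}\cup\{y_i^*y_j:1\le i,j\le m\}.
\]
Choose $\delta\le\eta^2$ so small that $\mu=2m\delta$ satisfies $5m\sqrt\mu\le\eta$.

Let $\phi$ be a ucp map within $\delta$ of $\psi$ on $G$, and let $0<\kappa<\delta$. Let $c$ be given by Proposition 5.5 for $G\cup F'$ and $\kappa$. We shall find a skew-adjoint $k\in B$, almost commuting with $F$, for which $k(1+c)q$ is very close to $(c-1)q$. The required unitary will be the Cayley transform of $k$.

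\emph{Step 1: an almost central approximate solution.} For $a=a_N$ consider the rows
\[
R=(y_1a,\dots,y_ma),\qquad S=(y_1ca,\dots,y_mca).
\]
If $N$ is large then, by Lemma 2.2(i), all entries of $R^*R-S^*S$ and of $R^*S$ have norm less than $2\delta$. So both matrices have norm at most $\mu$. Let $Y=(R^*R+\mu)^{-1}$. Then
\[
\|RY^{1/2}\|\le1,\qquad\|SY^{1/2}\|\le1,\qquad\|Y^{1/2}\|\le\mu^{-1/2}.
\]
Hence $T_0=SYR^*$ is a contraction in $B$, and
\begin{align*}
\|T_0R-S\|&=\|\mu SY\|\le\sqrt\mu, &\|T_0S\|&=\|SYR^*S\|\le\sqrt\mu,\\
\|T_0^*S-R\|&=\|RY(S^*S-R^*R-\mu)\|\le2\sqrt\mu, &\|T_0^*R\|&=\|RYS^*R\|\le\sqrt\mu .
\end{align*}
Thus $T=T_0-T_0^*$ satisfies $\|T(R+S)-(S-R)\|\le5\sqrt\mu$. Put $k_0=\sum_iy_i^*Ty_i$. This is skew-adjoint, and $\|[k_0,x]\|\le2\eta$ for $x\in F$. Multiply the $i$th entry of $T(R+S)-(S-R)$ by $y_i^*$ on the left and by $q$ on the right, and sum over $i$, to get
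\[
\|k_0(1+c)q-e(c-1)q\|\le5m\sqrt\mu\le\eta .
\]
Also $\|(1-e)q\|^2\le\|\psi(1-e)\|\le\eta^2$, and
\[
\|(1-e)cq\|^2\le\|\psi(c^*(1-e)c)\|\le\eta^2+2\delta\le4\eta^2 .
\]
Writing $f=1+c$ and $g=c-1-k_0f$, we conclude that $\|gq\|\le4\eta$.

\emph{Step 2: a small correction.} The error $4\eta$ has to be reduced to a multiple of $\kappa$. Since $k_0$ is skew-adjoint,
\[
f^*g+g^*f=2(c^*c-1),\qquad f^*f-2=c+c^*+(c^*c-1).
\]
As $1\in G$, the images of these elements under $\psi$ have norms less than $2\kappa$ and $3\kappa$ respectively. By Lemma 2.2(i) we can make a new choice of $a=a_N$ such that
\[
\|fa\|\le2,\quad\|ga\|\le5\eta,\quad\|a(f^*f-2)q\|\le3\kappa,\quad\|a(f^*g+g^*f)q\|\le2\kappa .
\]
Let $s=\frac12(f^*g-g^*f)$, so that $\|asa\|\le10\eta$, and put
\[
k_1=\tfrac12(ga^2f^*-fa^2g^*)-\tfrac14fa^2sa^2f^* .
\]
Then $k_1$ is skew-adjoint and $\|k_1\|\le20\eta$. Using $aq=q$ we find that
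\[
k_1fq-gq=\tfrac12ga^2(f^*f-2)q-\tfrac14fa^2sa^2(f^*f-2)q-\tfrac14fa^2(f^*g+g^*f)q,
\]
which has norm at most $\frac{15}2\eta\kappa+15\eta\kappa+\kappa\le24\kappa$.

\emph{Step 3: the unitary path.} Let $k=k_0+k_1$. Then $\|[k,x]\|\le42\eta$ for $x\in F$, and
\[
(1+k)q-(1-k)cq=k_1fq-gq .
\]
Define unitaries $u_t=(1-tk)^{-1}(1+tk)=2(1-tk)^{-1}-1$ for $0\le t\le1$. Since $\|(1-tk)^{-1}\|\le1$ we have
\[
\|[u_t,x]\|\le84\eta<\eps\quad(x\in F),\qquad\|u_1q-cq\|\le24\kappa .
\]
As $\|cq\|\le2$, it follows that $\|\psi(u_1^*xu_1)-\phi(x)\|\le73\kappa$ for $x\in F'$. This is less than $\eps'$ when $\kappa$ is small.
\end{proof}

Combining this with Lemma 3.2 we obtain the main theorem.

\begin{thm}
Let $B$ be a separable, simple, unital, infinite-dimensional C*-algebra and let $L,L'$ be thin left ideals with nuclear operator systems. For every isomorphism $\theta:X(L)\to X(L')$ there is an asymptotically inner automorphism $\alpha$ of $B$ such that
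\[
\psi_{L'}\circ\alpha=\theta\circ\psi_L,\qquad\alpha(L)=L' .
\]
\end{thm}

\begin{cor}
Suppose also that $B$ has strict comparison or is purely infinite. Let $S,S'$ be nonempty weak* closed faces of the state space of $B$ which are Choquet simplices. Then every affine homeomorphism $S\to S'$ is induced by an asymptotically inner automorphism of $B$.
\end{cor}

\begin{proof}
Let $L$ and $q$ correspond to $S$. Then $S$ is the normal state space of $qB^{**}q$. As $S$ is a simplex, the selfadjoint part of this algebra is a lattice, and so the algebra is abelian. Hence $X(L)$ is nuclear, and $L$ is thin by Proposition 5.2(iii). Moreover $X(L)$ is the space of continuous affine functions on $S$, with matrices ordered pointwise. The same holds for $S'$. So an affine homeomorphism gives an isomorphism of operator systems, and Theorem 6.3 applies.
\end{proof}

\section{The Range of the Invariant}

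\begin{thm}
Let $B$ be a separable, simple, unital, infinite-dimensional C*-algebra. Every nonzero separable nuclear operator system $X$ is isomorphic to $X(L)$ for some thin left ideal $L$ of $B$.
\end{thm}

\begin{proof}
Fix inequivalent irreducible representations $\pi,\pi'$ on $H,H'$. Let $(x_j)$, $(y_j)$ and $(\xi_j)$ be dense in the unit balls of $B$, $X$ and $H'$. Let $b_j=(b_j'-\frac12)_+$, where $(b_j')$ is dense among the positive elements of $B$ of norm one. If $b\ge0$ and $\|b-b_j'\|<\frac12$ then $b_j=d^*bd$ for some $d$ \cite[Lemma 2.2]{kr}. So it is enough to verify (T1) for the elements $b_j$.

By nuclearity choose ucp maps $\sigma_k:X\to M_{r_k}$ and $\rho_k:M_{r_k}\to X$ such that $\rho_k\sigma_k$ is within $2^{-k}$ of the identity on $y_1,\dots,y_k$ and on the image under $\rho_{k-1}$ of the unit ball.

We construct isometries $V_k:\bbC^{r_k}\to H$, increasing finite sets $F_k$ in the ball of radius $2$ of $B$, elements $c_k\in B$ and positive contractions $e_k\in B$. With $\gamma_k=V_k^*\pi(\cdot)V_k$, they will have the following properties.

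(a) $F_k$ contains $x_1,\dots,x_k$, and elements $z_{kj}$ with $\gamma_k(z_{kj})=\sigma_k(y_j)$ for $j\le k$.

(b) $\|e_kxe_k\|\le\|\gamma_k(x)\|+2^{-k}$ for square matrices $x$ of size at most $k$ with entries in $F_k$.

(c) $\|e_k(2-c_k^*b_kc_k)e_k\|\le1$, and $\|\pi'(e_k)\xi_j\|\le2^{-k}$ for $j\le k$.

(d) $e_{k-1}e_k=e_k$ and $\pi(e_k)V_k=V_k$.

(e) $\|\gamma_{k+1}(x)-\sigma_{k+1}\rho_k\gamma_k(x)\|\le2^{-k}$ for $x\in F_k$.

At the start of stage $k$ we have $V_k$ and a positive contraction $f$ with $e_{k-1}f=f$ and $\pi(f)V_k=V_k$. For $k=1$ take $e_0=f=1$ and any $V_1$. By Example 5.3 we can choose $F_k$ as in (a), and $c_k$ with $\gamma_k(c_k^*b_kc_k)=2$. Let $(a_N)$ be a cutting sequence for $L_{V_k}$ which lies in $\overline{fBf}$. By Lemma 2.2(i), and since $\pi'(a_N)\to0$ strongly, $e_k=a_N$ satisfies (b), (c) and (d) for large $N$.

The ucp map $\sigma_{k+1}\rho_k\gamma_k$ sends $a_{N+2}$ to $1$. Approximate it on $F_k\cup\{a_{N+2}\}$ by $W^*\pi(\cdot)W$, with $W$ an isometry. If the approximation is good enough then $\pi(a_{N+2})W$ is close to $W$, and the isometry $V_{k+1}$ in its polar decomposition satisfies (e). Also $\pi(a_{N+1})V_{k+1}=V_{k+1}$, so we may use $f=a_{N+1}$ at the next stage.

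For $x\in F_k$, property (e) gives
\begin{equation}
\|\rho_{k+1}\gamma_{k+1}(x)-\rho_k\gamma_k(x)\|\le2^{-k+1}.
\end{equation}
Hence $\rho_k\gamma_k$ converges pointwise to a ucp map $\psi:B\to X$. By (a) and (7.1), $\psi(z_{kj})\to y_j$ as $k\to\infty$, and so $\psi$ has dense range.

Let $L$ be the closed left ideal generated by the elements $1-e_k$, and let $q$ be its closed projection. Then $(e_k)$ is a cutting sequence for $L$. By (d) we have $\psi(e_k)=1$ for all $k$. So $L$ is proper, and for any matrix $x$ over $B$,
\[
\|\psi(x)\|=\lim\|\psi(e_kxe_k)\|\le\lim\|e_kxe_k\|=\|qxq\| .
\]
If $x$ is an $n\times n$ matrix with entries among the $x_j$ then (b) and (e) give, for large $k$,
\[
\|qxq\|\le\|\gamma_{k+1}(x)\|+2^{-k}\le\|\rho_k\gamma_k(x)\|+(n+1)2^{-k}.
\]
So $\|qxq\|\le\|\psi(x)\|$. Thus $\psi$ induces a unital complete isometry of $X(L)$ onto $X$. Finally (c) shows that $qc_k^*b_kc_kq\ge q$ and that $\pi'(q)=0$, so $L$ is thin.
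\end{proof}

\begin{rem}
Thinness cannot be omitted from Theorem 6.3. If $B$ is nuclear and $q\in B$ is a nonzero projection then $B(1-q)$ fails (T2). It is therefore not conjugate to the thin ideal with the same operator system $qBq$ which Theorem 7.1 provides. In the AF case the rank cones account for the difference. We have not determined which systems of rank cones occur in Theorem 4.3, nor do we classify the non-thin ideals of general simple algebras.
\end{rem}

\section{Isometric and Algebraic Isomorphism}

We now regard left ideals as abstract algebras.

\begin{lma}
Let $L\subseteq B$ and $L'\subseteq B'$ be nonzero closed left ideals in simple unital C*-algebras. Every algebra isomorphism $\Phi:L\to L'$ has the form $\Phi(x)=s\alpha(x)s^{-1}$, where $\alpha:B\to B'$ is a $*$-isomorphism and $s\in B'$ is invertible. If $\Phi$ is isometric then it is star-extendible.
\end{lma}

\begin{proof}
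As $B$ is algebraically simple we can write $1=\sum l_ib_i$ with $l_i\in L$ and $b_i\in B$. If $T$ is an endomorphism of $L$ as a right $L$-module then, for $x\in L$,
\[
T(x)=\sum T(l_i(b_ix))=\Big(\sum T(l_i)b_i\Big)x .
\]
Also $B$ acts faithfully on $L$. So $B$ is the endomorphism algebra of this module, and $\Phi$ extends to an algebra isomorphism $B\to B'$. An isomorphism of C*-algebras is the composite of a $*$-isomorphism and the exponential of a derivation (Okayasu \cite{oka}). Derivations of simple unital C*-algebras are inner (Sakai \cite{sak}). This gives the first assertion.

Left multiplication is a faithful $*$-representation of $B$ on the Hilbert $(L\cap L^*)$-module $L$. Hence $\|b\|=\sup\{\|bx\|:x\in L,\ \|x\|\le1\}$. If $\Phi$ is isometric then so is its extension, which therefore preserves unitaries and is a $*$-isomorphism.
\end{proof}

\begin{thm}
Let $L\subseteq B$ and $L'\subseteq B'$ be thin left ideals, with nuclear operator systems, in separable, simple, unital, infinite-dimensional C*-algebras.

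(i) $L$ and $L'$ are isometrically isomorphic, or equivalently star-extendibly isomorphic, if and only if $B\cong B'$ and $X(L)\cong X(L')$.

(ii) $L$ and $L'$ are isomorphic as algebras if and only if $B\cong B'$ and there is a complete order isomorphism $X(L)\to X(L')$, not necessarily unital.
\end{thm}

\begin{proof}
Part (i) follows from Lemma 8.1 and Theorem 6.3. If $L\cong L'$ as algebras then $L'=\alpha(L)s^{-1}$ by Lemma 8.1, and Lemma 2.2(iv) gives the necessity in (ii).

For sufficiency suppose that $B=B'$ and that $\theta:X(L)\to X(L')$ is a complete order isomorphism. The element $\theta^{-1}(1)$ is an order unit, so by Lemma 2.2(ii) it equals $\psi_L(s^2)$ for some positive invertible $s$. Let $L''=sLs^{-1}=Ls^{-1}$, which is thin and is isomorphic to $L$ as an algebra. The map $X(L)\to X(L'')$ of Lemma 2.2(iv) sends $\psi_L(s^2)$ to the unit. Hence $X(L'')\cong X(L')$ as operator systems, and (i) applies to $L''$ and $L'$.
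\end{proof}

With Theorem 7.1 and the results of \cite{ell} and \cite{ehs} this gives the following.

\begin{cor}
The assignment
\[
L\ \longmapsto\ \big((K_0(B),K_0(B)^+,[1]),\ X(L)\big)
\]
is a bijection from the isometric isomorphism classes of thin left ideals in simple, unital, infinite-dimensional AF algebras onto the isomorphism classes of pairs consisting of a countable noncyclic simple dimension group with order unit and a nonzero separable nuclear operator system.
\end{cor}

\section{Complexity and Perturbations}

An equivalence relation induced by a Borel action of a Polish group is a \emph{complete orbit equivalence relation} if all other such relations are Borel reducible to it. Isomorphism of separable C*-algebras has this complexity (Sabok \cite{sab}), and so does homeomorphism of compact subsets of the Hilbert cube $\Omega$ (Zielinski \cite{zie}). By Hjorth's theory \cite{hjo} such a relation admits no classification by countable structures. We give the set of closed left ideals of $B$ the Effros Borel structure, which is generated by the functions $L\mapsto\dist(x,L)$.

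\begin{thm}
Let $B$ be separable, simple, unital and infinite-dimensional. There is a Borel map $K\mapsto L_K$, from the nonempty compact subsets of $\Omega$ to the thin left ideals of $B$, for which the following are equivalent.

(i) $K$ and $K'$ are homeomorphic.

(ii) $L_K$ and $L_{K'}$ are conjugate by an automorphism of $B$.

(iii) $L_K$ and $L_{K'}$ are isomorphic as algebras.

Thus conjugacy of closed left ideals of $B$ is a complete orbit equivalence relation. Moreover every Polish group is a quotient of a closed subgroup of $\Aut(B)$.
\end{thm}

\begin{proof}
By Theorem 7.1 there is a facial map $\psi:B\to C(\Omega)$ with thin ideal $L_\Omega$. The probability measures on $K$ form a closed face of the state space of $C(\Omega)$, and hence of that of $B$. Let $L_K$ be the corresponding ideal. It is thin by Proposition 5.2(i), and $X(L_K)\cong C(K)$. The function
\[
\dist(x,L_K)=\max_{t\in K}\psi(x^*x)(t)^{1/2}
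\]
is continuous in $K$, so the map is Borel.

Theorem 6.3 shows that (i) implies (ii), and clearly (ii) implies (iii). If (iii) holds then by Theorem 8.2 there is an order isomorphism $\theta:C(K)\to C(K')$. Dividing by $\theta(1)$ makes it unital, and (i) follows.

The stabiliser of $L_\Omega$ is a closed subgroup of $\Aut(B)$. It maps continuously to the homeomorphism group of $\Omega$, and this map is surjective by Theorem 6.3. Every Polish group is a closed subgroup of that homeomorphism group (Uspenskij \cite{usp}), and the last assertion follows.
\end{proof}

\begin{rem}
The same complexity is present among limits of the algebras $E\otimes M_n$, with equal block sizes as in \cite{pow}. Let $B$ be the CAR algebra. In Proposition 2.3 we may take the $D_k$ to be full matrix algebras, and for a thin ideal we may suppose that $p_k$ has normalised trace at least $\frac12$. Then in $D_k\otimes M_{2^{k+1}}$ there is a projection $\tilde p_k$ of half the full rank with
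\[
p_k\otimes1_{2^k}\le\tilde p_k\le p_k\otimes1_{2^{k+1}}.
\]
The algebras $(D_k\otimes M_{2^{k+1}})\tilde p_k$ have the form $E\otimes M_n$, and their closed union is $L\otimes\sK$. The pure states of $B\otimes\sK$ which annihilate $L_K\otimes\sK$, taken modulo unitary equivalence, form a copy of $K$. So $L_K\otimes\sK$ and $L_{K'}\otimes\sK$ are star-extendibly isomorphic exactly when $K$ and $K'$ are homeomorphic.
\end{rem}

It is asked in \cite{pow} whether close approximately finite operator algebras are isomorphic. For limits of column algebras the invariant gives a negative answer, even inside the CAR algebra and even for algebraic isomorphism.

\begin{exa}
Let $Z$ be the C*-algebra of sequences in $M_2$ which converge to a diagonal matrix, so that $Z^{**}=\bbC^2\oplus\prod_nM_2$. Choose a thin ideal of $B$, with closed projection $q$, whose operator system is $Z$, and identify $qB^{**}q$ with $Z^{**}$. Let $\zeta_t=(\sqrt t,\sqrt{1-t})$. For $0<t<\frac12$ let $q_t\le q$ be the identity on the summand $\bbC^2$, the projection onto $\zeta_{1/2}$ for even $n$, and the projection onto $\zeta_t$ for odd $n$. Since $q-q_t$ is a sum of projections in $Z$, the states supported by $q_t$ form a closed face. Let $L_t$ be the corresponding thin ideal. For $x\in L_s$ we have
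\[
\dist(x,L_t)=\|xq_t\|\le\|x\|\,\|q_s-q_t\|,
\]
so $t\mapsto L_t$ is continuous for the Hausdorff distance between unit balls.

Now $X(L_t)$ is the space of scalar sequences $(a,b,x_1,x_2,\dots)$ with
\[
x_{2n}\to\tfrac12(a+b),\qquad x_{2n+1}\to ta+(1-t)b .
\]
The extreme rays of its dual cone are generated by the coordinate functionals. The weak* closure of their union contains just two further rays, those of $a+b$ and of $ta+(1-t)b$. An order isomorphism $X(L_s)\to X(L_t)$ must match these pairs of rays, and hence must permute and rescale the functionals $a$ and $b$. It therefore preserves the ratio $(1-t)/t$ up to inversion, and so $s=t$. By Theorem 8.2 no two of the algebras $L_t$ are isomorphic.
\end{exa}

\end{document}
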